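# 1/f noise of many-electron traps in variable range hopping conduction with screened interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low frequency noise is studied in the Mott regime for electrons with screened repulsion, for example in a two-dimensional layer near a gate. Such a system contains rare clusters whose charge can change only by many electrons at once. For an interacting lattice model with hops of any number of electrons, it is proved that the spectral density of occupation noise exceeds $\omega^{-1}\exp(-Cy^{\theta}\ln^2\Lambda)$ over a wide range of frequencies. Here $\Lambda=\ln(\nu_0/\omega)$, $y$ is the ratio of $\Lambda$ to the Mott exponent, and $\theta=(d+1)/(d+2)$. In two dimensions $\theta=3/4$, whereas one-electron pores give the power 3 and chess-board clusters give 4/3. Since $\theta<1$, the bound approaches the $1/f$ law as the frequency decreases.

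## I. Introduction

Hopping conductors commonly show $1/f$ noise at frequencies far below the rate of the hops that carry the current [1–3]. To explain it one needs fluctuators that are very slow and are not short-circuited by the surrounding localized states. Such objects are rare, and their probability determines the Hooge coefficient $\alpha(\omega,T)$.

We consider variable range hopping that obeys the Mott law [4],

$$\sigma=\sigma_0e^{-\xi},\qquad \xi=(T_M/T)^{1/(d+1)},\qquad d=2,3. \tag{1}$$

The main example is a two-dimensional layer near a metallic gate, which screens the interaction and fills the Coulomb gap [5]. We measure the frequency by

$$\Lambda=\ln(\nu_0/\omega),\qquad y=\Lambda/\xi , \tag{2}$$

where $\nu_0$ is the attempt frequency of a hop.

Shklovskii [6], extending the theory of Ref. [7], took as the fluctuator a single donor inside a pore in the space of coordinates and energy. For Mott hopping this gives

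$$\ln\alpha=-B_d\,y^{d+1}. \tag{3}$$

The $1/f$ law ends when $|\ln\alpha|$ becomes comparable to $\Lambda$, that is, at $\Lambda\sim\xi^{(d+1)/d}$.

Burin, Shklovskii, Kozub, Galperin and Vinokur [8] found more probable fluctuators: neutral chess-board clusters of many electrons, bound by the unscreened Coulomb interaction. They obtained $|\ln\alpha|\propto\Lambda^{4/3}$ for $d=2$ and $|\ln\alpha|\propto\Lambda^{6/5}$ for $d=3$. Both theories are scaling estimates. In both, $|\ln\alpha|$ grows faster than $\Lambda$, so the spectrum departs more and more from $1/f$ as the frequency is lowered.

This paper shows that screening permits a more effective fluctuator, for which $|\ln\alpha|$ grows more slowly than $\Lambda$. It is a cluster that captures or releases $Q\gg1$ electrons in one act. Capture of two electrons by a cluster of four sites near a gate was discovered by Raikh, Glazman and Zhukov [9]. Putnam and Raikh [10] found bunches of three and left open whether larger ones exist. We construct bunches of any size $Q$ from about $Q\ln Q$ sites and prove a lower bound on the noise they produce.

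The model and the result are stated in Sec. II. In Sec. III we build the trap and bound its probability, and in Sec. IV we complete the proof. Sec. V treats the passage from occupation noise to current noise, where we rely on the usual modulation estimate. Sec. VI compares the result with earlier work and states its limits.

## II. Variable range hopping with screened interaction

We set $k_B=1$ and measure lengths in periods of a square or cubic host lattice. Each lattice point of a finite sample independently carries a localized state (a site) with probability $p$, where $0<p\le1$. The energy is

$$H=\sum_i\phi_in_i+\sum_{i<j}V_{ij}n_in_j,\qquad n_i=0,1,\qquad V_{ij}=V(r_{ij}). \tag{4}$$

The energies $\phi_i$ are counted from the chemical potential. They are independent and have a positive density $P(\phi)$ with $|d\ln P/d\phi|\le1/A$, which allows exponential and power-law tails. We put $g=pP(0)$ and $T_M=1/ga^d$, where $a$ is the localization length. A different numerical factor in $T_M$ would change only the constants below.

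The repulsion $V(r)$ is positive and decreasing. It is screened in the sense that, for some $r_0$,

$$V(r)\le Cr^{-d-1},\qquad r'^3V(r')\le1.001\,r^3V(r)\quad\text{for } r'\ge r\ge r_0 . \tag{5}$$

For $d=2$ these conditions hold for a gate at any fixed distance $z$,

$$V(r)=\frac{e^2}{\kappa}\left(\frac1r-\frac1{\sqrt{r^2+4z^2}}\right). \tag{6}$$

In either dimension they hold for a Yukawa potential.

Transitions $n\to n'$ may move any number of electrons. Their rates $\Gamma(n\to n')$ obey detailed balance with respect to $\pi(n)\propto e^{-H/T}$. The tunneling factor of a many-electron hop is $e^{-2W/a}$, where $W$ is the least total length of the electron displacements that turn $n$ into $n'$ [8,11]. Prefactors are poorly known, so we assume only that they amount to at most a power of length per site. This assumption has two parts.

First, let $X\ne X'$ be configurations of the sites in a ball $\Omega$ of radius $R\ge1$, differing at $k$ sites. Let $W_\Omega(X,X')$ be the least total displacement when electrons may also be sent to, or taken from, the surface of $\Omega$. This distance obeys the triangle inequality. For every $n$ that equals $X$ in $\Omega$ we require

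$$\sum_{n':\ n'=X'\text{ in }\Omega}\Gamma(n\to n')\le\nu_0(2R)^{c_0k}e^{-2W_\Omega(X,X')/a}. \tag{7}$$

Second, if $n$ and $n'$ contain equally many electrons and differ at $k$ sites lying in a ball of radius $R\ge1$, we require

$$\Gamma(n\to n')\ge\nu_0(2R)^{-c_0k}e^{-2W/a}\min\{1,e^{-\Delta H/T}\}. \tag{8}$$

For example, take $\Gamma=\nu_0\lambda e^{-2W/a}\min\{1,e^{-\Delta H/T}\}$. Put $\lambda=1$ for one-electron hops, which gives the Miller–Abrahams rates. For all other hops put $\lambda=(2r_{\max})^{-c'k}$, where $r_{\max}$ is the diameter of the set of changed sites and $c'$ is large. Equation (8) is then evident. Equation (7) holds because $W\ge W_\Omega$, the sum of $\lambda$ over many-electron hops involving a given site converges, and summing over the end point of a single hop across the surface gives only a power of $R$.

Let $S_i(\omega)=4\int_0^\infty\langle\delta n_i(t)\delta n_i(0)\rangle\cos\omega t\,dt$ be the equilibrium spectral density of $n_i$, set to zero if the lattice point carries no site. Let $s(\omega)$ be its disorder average at a point farther than $2a\Lambda$ from the sample boundary. This is the quantity estimated in Ref. [6] by summing over traps.

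Below, $C$ and $c$ denote positive constants that depend only on $d,p,P,V,a,c_0$, and $u\asymp v$ means $cv\le u\le Cv$. Define

$$F=y^{\theta}\ln^2\Lambda,\qquad\theta=\frac{d+1}{d+2}. \tag{9}$$

The main result is the following. *For all sufficiently low temperatures and all frequencies with $\xi\le\Lambda\le\xi^4$, uniformly in the sample size,*

$$e^{-CF}\le\omega s(\omega)\le\tfrac12 . \tag{10}$$

If we write $\nu_0s(\omega)=(\nu_0/\omega)^\gamma$, then Eq. (10) gives

$$1-\frac{C\ln^2\Lambda}{\xi^{\theta}\Lambda^{1/(d+2)}}\le\gamma\le1 . \tag{11}$$

Thus $\gamma\to1$ uniformly in this range as $T\to0$, and the allowed deviation shrinks with decreasing frequency.

The origin of $\theta$ can be seen from an estimate, which is not part of the proof. Suppose a trap can release only $Q$ electrons at once. Placing them in the medium within a distance $L$ costs an energy of order $Q^2/gL^d$, while the tunneling exponent is $2QL/a$. Mott's optimization over $L$ gives

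$$L\sim a\xi Q^{1/(d+1)},\qquad \ln(\nu_0\tau)\sim\xi\,Q^{(d+2)/(d+1)}, \tag{12}$$

where $\tau$ is the lifetime. Hence $\tau\sim1/\omega$ requires only $Q\sim y^\theta$. If the trap needs about $Q$ specially arranged sites, the logarithm of its probability is of order $-y^\theta$.

## III. Many-electron trap and its probability

### A. The core

Take a planar honeycomb network with edge length $\ell\rho$, where $\ell$ is even. A vertex together with its edges and their end vertices will be called a star. The core is an $m\times m$ rhombus of stars centered on one sublattice, with $m\ge3$. We call these $m^2$ stars cells. Cells adjacent in a row or a column share a vertex, and each edge belongs to exactly one cell. The core has $3m^2$ edges and $2m^2+2m$ vertices.

Place sites at the vertices and along all edges with spacing $\rho$. Then shift each site to the nearest host lattice point, a displacement smaller than 1. Neighboring sites on an edge are said to form a bond. There are $3\ell m^2$ bonds and $M\le3\ell m^2$ sites, all within a radius $R_c\le Cm\ell\rho$.

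Assign the sign $s_i=-1$ to the vertices and alternate the signs along the edges. The interior of each edge then has total sign $+1$, so

$$Q=\sum_is_i=3m^2-(2m^2+2m)=m(m-2). \tag{13}$$

Write $n_i=(1-s_i)/2+s_ix_i$ with $x_i=0,1$. The two pure states, $x\equiv0$ and $x\equiv1$, differ by $Q$ electrons.

Give the sites the energies $\phi_i^0=-\frac12\sum_jV_{ij}$, summed over the other sites of the core. Up to a constant, the energy of the isolated core is $\sum_{i<j}V_{ij}(n_i-\frac12)(n_j-\frac12)$. Since $n_i-\frac12=s_i(x_i-\frac12)$, both pure states have the same energy. Counted from it, the energy of any state is

$$E(x)=-\tfrac12\sum_{i<j:\ x_i\ne x_j}s_is_jV_{ij}. \tag{14}$$

Call a bond broken if $x_i\ne x_j$ at its ends, and let $b$ be the number of broken bonds. We claim that, for a large constant $\rho$ and for $\ell$ the least even integer above $C_0\ln m$ with $C_0$ large,

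$$E(x)\ge Jb,\qquad J=U/200,\qquad U=V(\rho+2). \tag{15}$$

Each broken bond contributes at least $U$ to $2E$. Only pairs of equal sign contribute negatively. Their distance $r$ before the shift is at least $\sqrt3\rho$. By Eq. (5), we can fix $\rho$ so large that each such pair has $V_{ij}\le1.01\,U(\rho/r)^3$. We assign every such pair with $x_i\ne x_j$ to a broken bond on a path joining it, as in the path method of Ref. [12]. It remains to bound the sum of $(\rho/r)^3$ that one bond can receive.

Consider first pairs lying in a common star, joined by the path inside that star. Such a path has an even number $k$ of bonds. Take the bond that is $t$-th from the nearer end of its edge. It lies on at most $\min(t,k)$ straight paths, for which $r=k\rho$. It also lies on at most $2(k-t)_+$ paths that bend by $120^\circ$ at that end, for which $r\ge\sqrt3k\rho/2$. These paths give at most

$$\sum_{k\ \rm even}\frac{\min(t,k)+\frac{16}{3\sqrt3}(k-t)_+}{k^3}\le\frac{\zeta(3)}8+\frac{16}{3\sqrt3}\left(\frac{\pi^2}{24}-\frac{\zeta(3)}8\right)<0.954, \tag{16}$$

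because every term is largest at $t=1$. Paths bending at the farther end have $k>\ell/2$ and add at most $C/\ell$.

Each remaining pair lies on edges with no common vertex, so $r\ge\ell\rho$. Join the cells of the two sites by going first along a row and then along a column. If this path has $q$ cells, then $r\ge cq\ell\rho$. If $x_i\ne x_j$, one of its cells contains a broken bond. At most $4q$ displacements between cells correspond to a given $q$, and for each of them a given cell lies on at most $q$ paths. A cell has $3\ell+1$ sites. So a bond receives at most

$$\sum_{q\le2m}\frac{4q^2(3\ell+1)^2}{(cq\ell)^3}\le\frac{C\ln m}{\ell}.$$

Choose $C_0$ so that the two small contributions total less than $0.02$. Then $2E\ge Ub\,(1-1.01\times0.974)>0.01\,Ub$, which proves Eq. (15).

The logarithm in the last sum is the dipolar correction to the energy of a domain wall, known from the theory of gated electron layers [13]. The long edges serve to overcome it.

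### B. The pore

In an interacting medium at finite temperature the site energies fluctuate, so a pore cannot be defined just by the absence of sites in an energy band. We use the following substitute.

Consider sites at fixed positions, with occupations $\eta_j$, Hamiltonian $H_0(\eta)$ of the form (4), and Gibbs distribution $\mu$. Choose numbers $\delta_j\ge0$ and put

$$\Theta=\sum_j\delta_j/A,\qquad D(\eta)=\sum_j\delta_j|\eta_j-\eta_j^*| . \tag{17}$$

We claim that, with probability at least $e^{-\Theta}/2$ over the energies $\phi_j$, there is a configuration $\eta^*$ for which

$$\langle e^{D/T}\rangle_\mu\le e^{2\Theta}. \tag{18}$$

To prove this, draw the energies $\phi$, then draw $\eta^*$ from $\mu_\phi$, and define $\phi_j'=\phi_j+\delta_j(1-2\eta_j^*)$. This shift adds $D(\eta)$ to every energy counted from that of $\eta^*$. Therefore

$$\mu_{\phi'}(\eta)=\frac{\mu_\phi(\eta)e^{-D/T}}{\langle e^{-D/T}\rangle_\phi},\qquad \langle e^{D/T}\rangle_{\phi'}=\frac1{\langle e^{-D/T}\rangle_\phi}\le e^{\langle D\rangle_\phi/T},$$

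by Jensen's inequality.

The condition on $P$ gives $1\ge\int P(\phi_0)e^{-|\phi-\phi_0|/A}d\phi$ for every $\phi_0$, so $P\le1/2A$. The mean occupation $\bar\eta_j$ satisfies $\bar\eta_j(1-\bar\eta_j)=-T\partial\bar\eta_j/\partial\phi_j$. Integrating over $\phi_j$, as in Wegner's estimate [14], shows that the disorder average of $2\bar\eta_j(1-\bar\eta_j)$ is at most $T/A$. Hence the average of $\langle D\rangle_\phi/T$ over $\phi$ and $\eta^*$ is at most $\Theta$. By Markov's inequality, $\phi'$ has the property (18) with probability at least $1/2$.

The probability density of $\phi'$ is $\sum_{\eta^*}\mu_\phi(\eta^*)\prod_jP(\phi_j)$, with $\phi$ expressed through $\phi'$ and $\eta^*$. We have $\prod_jP(\phi_j)\le e^{\Theta}\prod_jP(\phi'_j)$ and $\mu_\phi(\eta^*)\le\mu_{\phi'}(\eta^*)$. Summing over $\eta^*$, we find that this density is at most $e^{\Theta}\prod_jP(\phi_j')$. So the set of energies with the property (18) has original probability at least $e^{-\Theta}/2$.

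### C. Two cores in a pore

To control the lifetime from both sides, we let the $Q$ electrons travel between two identical cores, displaced by a distance $L$. Take $m=\lceil3y^{\theta/2}\rceil$ and $a\Lambda/4Q\le L\le a\Lambda/Q$. Then

$$Q\asymp y^\theta,\qquad L\asymp\xi y^{1/(d+2)},\qquad TL^{d+1}\asymp y^\theta,\qquad M\le Cy^\theta\ln\Lambda . \tag{19}$$

For $1\le y\le\xi^3$ and $d=2,3$ it follows that

$$TLm\le C\xi^{-1/8},\qquad\frac{MR_c}{QL}\le C\xi^{-2/5}\ln^2\xi,\qquad TF\le C\xi^{-3/4}\ln^2\xi,\qquad\frac F\Lambda\le\frac{C\ln^2\xi}\xi . \tag{20}$$

All four quantities vanish as $T\to0$.

Label a pair of pure states by $(x^{(1)},x^{(2)})$. Let $W_0$ be the least total displacement for the exchange $(1,0)\to(0,1)$. At least $Q$ electrons must cross between the cores, and all other moves can be made inside them. Thus $|W_0-QL|\le CMR_c\ll QL$.

Before the shift to lattice points, $W_0$ is continuous in $L$, so we can choose $L$ in the stated interval with $2W_0/a=\Lambda+C_1F$. The constant $C_1$ will be fixed at the end. The shift changes $W_0$ by at most $2M$. Hence

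$$\nu_*\equiv\nu_0e^{-2W_0/a}=\omega\,e^{-C_1F+O(F)} . \tag{21}$$

Here, and until $C_1$ is fixed, no constant depends on $C_1$.

Position the cores so that the lattice point at which $s(\omega)$ is evaluated is a site of the first core with $s_i=+1$. Let $\Omega$ be the ball of radius $4L$ centered midway between the cores. Both cores lie within $L$ of its center. All sites outside the two cores form the medium. For a medium site $j$ put

$$w_j=\sum_{i\in\rm cores}V_{ij},\qquad\delta_j=2w_j+\begin{cases}\delta,&j\in\Omega,\\0,&j\notin\Omega,\end{cases}\qquad\delta=64\,TL/a .$$

Since $V$ is summable over the lattice, $\Theta\le C(M+TL^{d+1})\le CF$.

We say that a trap is present if three conditions hold:

1. The $2M$ points of the cores carry sites. This has probability $p^{2M}$.
2. The medium, taken without the cores, satisfies Eq. (18) for some $\eta^*$. This has probability at least $e^{-\Theta}/2$.
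3. Each core energy is within $T$ of $\phi_i^0-\sum_jV_{ij}\eta^*_j$, where the sum runs over the medium. These values are bounded by a constant, so the conditional probability is at least $(cT)^{2M}$.

Because $\ln(1/T)\le C\ln\Lambda$, a trap is present with probability at least $e^{-CF}$.

When it is present, the Hamiltonian is, up to a constant,

$$H=E(x^{(1)})+E(x^{(2)})+H_0(\eta)+H',\qquad|H'|\le\tfrac12D(\eta)+CFT . \tag{22}$$

Indeed, $H'$ has three parts. The detuning of the core energies is at most $2MT$. The interaction between the cores is at most $M^2V(L/2)\le CFT$, by Eqs. (5) and (19). The remainder, $\sum V_{ij}n_i(\eta_j-\eta_j^*)$, is at most $D/2$ in absolute value.

## IV. Spectral density of noise

We now show that $\omega S_i(\omega)\ge e^{-CF}$ for every realization in which the trap is present.

### A. Statistical weights

A core has at most $2(3\ell m^2)^b$ states with $b$ broken bonds. By Eq. (15), $\sum_xe^{-E(x)/T}\le3$ at low temperature. Equation (18) and Jensen's inequality give $\langle e^{D/2T}\rangle_\mu\le e^{\Theta}$ and $\langle e^{-D/2T}\rangle_\mu\ge e^{-\Theta}$. So the partition function of Eq. (22), divided by that of $H_0$, lies between $e^{-CF}$ and $e^{CF}$.

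Let $X$ be a configuration in $\Omega$ with $b_1$ and $b_2$ broken bonds in the cores, and with $b_0$ medium sites at which $\eta_j\ne\eta_j^*$. Then $D\ge\delta b_0$, so $e^{D/2T}\le e^{-\delta b_0/2T}e^{D/T}$. Summing over the sites outside $\Omega$ with the help of Eq. (18), we obtain

$$\pi(X)\le e^{CF-G(X)/T},\qquad G=J(b_1+b_2)+\tfrac12\delta b_0 . \tag{23}$$

Let $\pi_\eta$ be the smaller of the probabilities of the two states $(1,0,\eta)$ and $(0,1,\eta)$. By Eq. (22), $\pi_\eta\ge\mu(\eta)e^{-D/2T-CF}$. Therefore

$$\Pi\equiv\sum_\eta\pi_\eta\ge e^{-CF}. \tag{24}$$

### B. Absence of fast paths

We assign a label 0 or 1 to each state of a core. If $b<m$, at least one row and one column of cells contain no broken bonds. Every such row meets every such column, so $x$ has a common value on all of them. We take this value as the label. If $b\ge m$, the label is 0.

Call a site wrong if $x_i$ differs from the label. Wrong sites occur in at most $b^2$ cells if $b<m$, and in at most $m^2$ cells otherwise. In both cases they occur in at most $mb$ cells.

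Let $\bar X$ be obtained from $X$ by correcting all wrong sites and setting $\eta=\eta^*$ in $\Omega$. Two adjacent wrong sites hold exactly one electron, so one hop of length at most $\rho+2$ corrects both. After pairing along the edges, at most one site remains in each run of wrong interior sites. There are at most $3mb+b$ such runs and at most $4mb$ wrong vertices. Each remaining site, and each of the $b_0$ medium sites, is corrected by a move to or from the surface of $\Omega$, of length at most $4L$. Since $\ell\rho\ll L$,

$$\frac2aW_\Omega(X,\bar X)\le\frac2a\left[40Lm(b_1+b_2)+4Lb_0\right]\le\frac{G(X)}{4T}. \tag{25}$$

The last step uses $TLm\to0$ and the choice of $\delta$. Equation (25) says that a defect costs more in activation energy than it saves in tunneling length.

Let $h$ be the label of the first core, and suppose that $h(X)\ne h(X')$. Then $W_\Omega(\bar X,\bar X')\ge W_0$. To see this, distinguish two cases:

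- If the total charge of the cores changes, at least $Q$ electrons cross the surface of $\Omega$. This takes a length of at least $3QL>W_0$.
- Otherwise the transition is the exchange. The surface is then of no use, since two trips to it take at least $6L$, while a direct hop takes at most $2L$.

The triangle inequality and Eq. (25) now give

$$\frac2aW_\Omega(X,X')\ge\frac2aW_0-\frac{G(X)+G(X')}{4T}. \tag{26}$$

Introduce the form

$$\mathcal E(f)=\tfrac12\sum_{n,n'}\pi(n)\Gamma(n\to n')[f(n)-f(n')]^2 .$$

The quantity $\mathcal E(h)$ is the equilibrium flux from $h=1$ to $h=0$. By detailed balance, the flux between $X$ and $X'$ is at most $\min\{\pi(X),\pi(X')\}$ times the right side of Eq. (7). There $R=4L$ and $k\le2M+b_0+b_0'$, and $(8L)^{2c_0M}\le e^{CF}$. We bound the minimum by the geometric mean and use Eqs. (23) and (26):

$$\mathcal E(h)\le\nu_*e^{CF}\Big[\sum_X(8L)^{c_0b_0}e^{-G(X)/4T}\Big]^2\le\nu_*e^{CF}. \tag{27}$$

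The sum over $X$ is bounded by a constant. Each broken bond brings a factor of at most $3\ell m^2e^{-J/4T}$, and each medium defect a factor of at most $CL^d(8L)^{c_0}e^{-8L/a}$. Both factors tend to zero as $T\to0$. The bound (27) includes all paths: sequential, many-electron, and through the medium.

### C. Lower bound on the spectrum

Let $\mathcal L\ge0$ be the relaxation operator of the master equation, so that $\mathcal E(f)=\langle f,\mathcal Lf\rangle$. Scalar products and norms are taken with the weight $\pi$. For $f=n_i$,

$$S_i(\omega)=4\Big\langle f,\frac{\mathcal L}{\mathcal L^2+\omega^2}f\Big\rangle .$$

Since $2\nu\omega\le\nu^2+\omega^2$ for each eigenvalue $\nu$, and the variance of $n_i$ is at most $1/4$, we have $\omega S_i\le1/2$. This is the upper bound in Eq. (10).

For the lower bound put $u=\omega(\omega+\mathcal L)^{-1}f$. Since $(\nu+\omega)^2\ge\nu^2+\omega^2$,

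$$S_i(\omega)\ge4\,\mathcal E(u)/\omega^2 . \tag{28}$$

At our site $f=x_i$, which can differ from $h$ only if $b_1\ge1$. By Eq. (23), $\|f-h\|^2\le e^{CF-J/2T}$. Next,

$$u-h=\frac{\omega}{\omega+\mathcal L}(f-h)-\frac{\mathcal L}{\omega+\mathcal L}h ,$$

and $\nu^2/(\nu+\omega)^2\le\nu/4\omega$. Together with Eqs. (21) and (27) this gives

$$\|u-h\|^2\le2\|f-h\|^2+\frac{\mathcal E(h)}{2\omega}\le e^{CF-J/2T}+e^{CF-C_1F}. \tag{29}$$

Now fix $C_1$ sufficiently large. Since $TF\to0$, Eqs. (24) and (29) imply $\|u-h\|^2\le\Pi/8$ at low temperature.

Finally, keep in $\mathcal E(u)$ only the direct exchanges $(1,0,\eta)\leftrightarrow(0,1,\eta)$. By Eq. (8), each has flux at least $\nu_*e^{-CF}\pi_\eta$. Across each of them $u$ changes by $1+\epsilon_1-\epsilon_2$, where $\epsilon_1$ and $\epsilon_2$ are the values of $u-h$ in the two states. We have $(1+\epsilon_1-\epsilon_2)^2\ge\frac12-2\epsilon_1^2-2\epsilon_2^2$. Hence

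$$\mathcal E(u)\ge\nu_*e^{-CF}\left(\tfrac12\Pi-2\|u-h\|^2\right)\ge\tfrac14\nu_*e^{-CF}\,\Pi . \tag{30}$$

Equations (21), (24), (28) and (30) give $\omega S_i(\omega)\ge e^{-CF}$ whenever the trap is present. In all other realizations $S_i\ge0$. Multiplying by the probability of the trap, we obtain Eq. (10).

## V. Relationship between fluctuations of occupation and of the current

Equation (10) concerns occupation numbers. To pass to the current we use the modulation picture of Refs. [6,8,15]. As in those papers, this step is an estimate.

For the interaction (6), the transfer of $Q$ electrons over the distance $L$ changes the potential energy just outside the pore by about $QV(L)$. By Eq. (19), $QV(L)\asymp Q/L^3\asymp T$. So a hop near the pore changes its resistance by a finite factor each time the trap switches, independently of $\omega$ and $T$.

The chance that such a hop is critical for percolation, and its share of the sample conductance, are powers of $\xi$ and $y$. These factors can be absorbed in $e^{-CF}$. Adding the contributions of distant traps as independent, we obtain the Hooge law for a gated layer of $N$ sites,

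$$\frac{I_\omega^2}{I^2}=\frac{\alpha(\omega,T)}{\omega N},\qquad\alpha\gtrsim\exp\left[-C\left(\frac T{T_M}\right)^{1/4}\Lambda^{3/4}\ln^2\Lambda\right]. \tag{31}$$

This estimate uses the power-law tail of Eq. (6). For exponential screening Eq. (10) remains true, but the coupling to the current needs a separate study.

## VI. Comparison with other theories and experiment

Equation (10) lowers the power of $y$ in Eq. (3) from 3 to 3/4 for $d=2$, and from 4 to 4/5 for $d=3$. It exceeds the one-electron result once $y^{d+1-\theta}\gg\ln^2\Lambda$. In particular, it rules out saturation of the occupation noise at $\Lambda\sim\xi^{(d+1)/d}$. Unlike the one-electron and mean-field treatments of Refs. [16,17], the proof keeps all correlations and hops of all orders.

The closest earlier work is Ref. [8]. From it we take the idea of an ordered cluster protected by a domain wall and by slow simultaneous tunneling. A chess-board is neutral, so each of its electrons moves by only one cell. In our trap each of the $Q$ electrons must travel the distance $L$, which exceeds the Mott hopping length and grows with $Q$. This is why the power drops below unity.

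In the Mott regime, the values of $|\ln\alpha|$ found in Ref. [8] are at least of order $y^{4/3}$ and $y^{6/5}$, and they refer to the unscreened interaction. For the gated layer, their conditions on a chess-board of $N_c$ electrons with period $R$ become $N_cR\sim a\Lambda$ and $N_c^{1/2}V(R)\sim T\Lambda$. These give $|\ln\alpha|\sim N_c\propto\xi^{2/7}y^{8/7}$, which is much larger than $F$ throughout our range. The chess-board estimate formally extends below the frequencies covered by our proof. That difference is of no practical importance: already at $\xi=5$, our range ends at $\Lambda=625$.

The result has three limits.

1. Screening is essential. For the bare Coulomb interaction, the charging energy of our core would exceed the energy of a domain wall. We do not improve on Ref. [8] in the unscreened Efros–Shklovskii regime.
2. We prove a lower bound on the noise. Equation (12) suggests that $\theta$ cannot be reduced by other clusters of about $Q$ sites, but we have not proved this.
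3. The core was designed to make the proof simple, and the constant $C$ is large. The result is asymptotic and does not predict the numerical value of $\alpha$.

At fixed frequency, the bound (31) grows on cooling. This is the direction observed for variable range hopping in GaAs channels [3]. A test of the exponent would need a gate much closer to the layer than the hopping length. If these traps dominate, $|\ln\alpha|$ should grow more slowly than $\ln(\nu_0/\omega)$, whereas pores and chess-boards both make it grow faster.

In conclusion, screened repulsion allows a cluster of about $Q\ln Q$ sites to bind $Q$ electrons collectively. Such clusters produce occupation noise with a $1/f$ spectrum, in the sense of Eq. (11), for $\xi\le\ln(\nu_0/\omega)\le\xi^4$. Its amplitude is bounded below by Eq. (10), with the power $\theta=3/4$ in a gated two-dimensional layer.
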